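\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\HHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\dR}{dR}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary construction of Drinfeld's formal group}
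\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld proved that the kernel $G_\Sigma$ of the map from the multiplicative group to its prismatization is Cartier dual to a $1$-dimensional formal group over $\Sigma$, the prismatization of $\Spf\BZ_p$. We give a short proof by linear algebra. Locally on $\Sigma$, the ring of functions on $G_\Sigma$ has a basis of monomials in the Witt components $x_0,x_1,\ldots$, and a character of $G_\Sigma$ is determined by its coefficient of $x_0$, which can be any nilpotent element. This coordinate also leads quickly to Drinfeld's theorems on the Frobenius structure, the Lie algebra and the $q$-de Rham pullback of the formal group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Throughout, $p$ is a fixed prime number; $p=2$ is allowed.

\subsection{Subject of this note}
The stacky approach to prismatic cohomology, due to Bhatt--Lurie \cite{BL,BL2} and Drinfeld \cite{Prismatization}, attaches to a bounded $p$-adic formal scheme a stack called its \emph{prismatization}. For $\Spf\BZ_p$ one gets a stack $\Sigma$. There is a homomorphism from $\BG_m\times\Sigma$ to the prismatization of $\BG_m$, and its kernel $G_\Sigma$ is an affine group scheme over $\Sigma$. The main theorem of \cite{D} asserts that $G_\Sigma$ is Cartier dual to a $1$-dimensional formal group $H_\Sigma$. Our purpose is to give a simpler proof of it.

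The only earlier proof known to us is the one in \cite{D}. (The group $G_\Sigma$ is also studied in \cite[\S 4]{BL2}, and Manam \cite{M} identifies $H_\Sigma$ with a formal group coming from homotopy theory.) That proof has the following ingredients, numbered as in \cite{D}:
\begin{enumerate}
\item[(a)] a faithfully flat cover of the Hodge--Tate divisor $\Delta_0\subset\Sigma$ by $\Spf\BZ_p$ (\S 4.1);
\item[(b)] flatness of $G_\Sigma$, obtained from a flatness criterion and the faithful flatness of the Witt vector Frobenius $F$ (\S 4.2);
\item[(c)] the isomorphism over $\BZ_{(p)}$ between $\Ker F$ and the divided power additive group, which is quoted from \cite{BL,Prismatization} (Lemma 4.3.2);
\item[(d)] fpqc descent for formal polydisks (Corollary 3.1.6);
\item[(e)] a deformation theorem for Cartier duals of formal groups, proved by means of topological dual algebras (Proposition 3.3.4; see also \cite[Lemma 1.1.21]{Lu}).
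\end{enumerate}

We use none of (a)--(e). We write down a monomial basis $e_0,e_1,\ldots$ of the ring of functions on the group. The linear form ``coefficient of $e_1$'' defines a translation-invariant operator $D$. We construct a right inverse $K$ of $D$, and the universal character is $\sum_n K^n(1)z^n$, just as the exponential series is obtained by integrating $1$ repeatedly. Besides the definitions, the proof needs only textbook formulas for Witt vectors and the fact that $1-N$ is invertible if $N$ is nilpotent. It produces a specific coordinate on $H_\Sigma$, and flatness comes out as a by-product.

Some of the ideas are not ours. From \cite[\S 4.2--4.3]{D} we take the observation that $G_\Sigma$ becomes $\Ker F$ modulo a nilpotent ideal, and the plan of exploiting this. The use of the Artin--Hasse series to produce characters of Witt groups is classical \cite[Ch.~III]{De}. The operator $D$ and the sequence $K^n(1)$ are modeled on the delta operators and basic sequences of umbral calculus \cite{RKO}. In \S\ref{ss:proof Frobenius} and \S\ref{ss:proof Q} we test homomorphisms on the canonical section of $H_\Sigma$, a device taken from \cite[\S 4.7]{D}.

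\subsection{Organization}
Definitions and statements are collected in \S\ref{s:results}, and \S\ref{s:generalities} contains the elementary facts that we need. The main theorem is proved in \S\ref{ss:proof explicit}--\ref{ss:proof main}. The rest of \S\ref{s:proofs} is not needed for it: there we use our coordinate to reprove the three other theorems of \cite[\S 2]{D}.

\section{Formulation of the results}\label{s:results}

\subsection{Conventions}
We write $W$ for the ring scheme of $p$-typical Witt vectors, $x_0,x_1,\ldots$ for the usual components of a Witt vector $x$, and $F$, $V$, $[\,\cdot\,]$ for the Frobenius, the Verschiebung and the Teichm\"uller map.

The functor $\hat\BA^1$ sends a ring to its set of nilpotent elements. A \emph{$1$-dimensional formal group} over a scheme $S$ is a sheaf of commutative groups on $S$-schemes which, as a pointed sheaf, is isomorphic to $(\hat\BA^1,0)$ Zariski-locally on $S$. Such an isomorphism is called a \emph{coordinate}. A formal group over a stack is a family of formal groups over the schemes mapping to it, compatible with base change. This agrees with \cite[\S 3.2--3.3]{D}.

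A \emph{character} of a group is a homomorphism to $\BG_m$.

\subsection{The stack $\Sigma$}\label{ss:Sigma}
Call $\xi\in W(R)$ \emph{primitive} if $p$ and $\xi_0$ are nilpotent in $R$ and $\xi_1$ is invertible. Primitive vectors form a formal scheme $W_{\prim}$, on which $v\in W^\times$ acts by $\xi\mapsto v^{-1}\xi$. The stack $\Sigma$ is the quotient $W_{\prim}/W^\times$; it makes no difference whether the quotient is formed in the Zariski or in the fpqc topology \cite[\S 4.2.2]{Prismatization}.

The map $\xi\mapsto F\xi$ induces $F:\Sigma\to\Sigma$. The equation $\xi_0=0$ defines the \emph{Hodge--Tate divisor} $\Delta_0\subset\Sigma$.

\subsection{The group scheme $G_\Sigma$}
We recall the definition from \cite[\S 2.5--2.6]{D}. Let $\xi\in W(R)$ be primitive. For an $R$-algebra $R'$ put
\[
G_\xi(R'):=\{x\in W(R')\mid 1+\xi x=[u]\text{ for some }u\in R'^{\times}\},
\]
with group operation $(x,y)\mapsto x+y+\xi xy$. Necessarily
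\[
u=1+\xi_0x_0,
\]
and this function is a character of $G_\xi$. The isomorphisms $G_\xi\iso G_{v^{-1}\xi}$, $x\mapsto vx$, glue the groups $G_\xi$ into a commutative affine group scheme $G_\Sigma$ over $\Sigma$. We set
\[
H_\xi:=\HHom(G_\xi,\BG_m),\qquad H_\Sigma:=\HHom(G_\Sigma,\BG_m).
\]

\subsection{Results about $G_\Sigma$}
Here is the main theorem.

\begin{thm}[{\cite[Theorem 2.7.5]{D}}]\label{t:main}
$H_\Sigma$ is a $1$-dimensional formal group over $\Sigma$, and the canonical map $G_\Sigma\to\HHom(H_\Sigma,\BG_m)$ is an isomorphism.
\end{thm}

We deduce it from a more precise statement. For an integer $n\ge0$ with base $p$ expansion $n=\sum_i n_ip^i$, $0\le n_i<p$, put
\begin{equation}\label{e:e_n}
e_n:=\prod_i\frac{x_i^{n_i}}{n_i!}\in\BZ_{(p)}[x_0,x_1,\ldots].
\end{equation}
Thus $e_0=1$ and $e_1=x_0$.

\begin{thm}\label{t:explicit}
Let $\xi\in W(R)$ be primitive, and let $B$ be the coordinate ring of $G_\xi$.

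(i) The elements $e_n$, $n\ge 0$, form a basis of the $R$-module $B$.

(ii) Let $t:B\to R$ be the coefficient of $e_1$ with respect to this basis. Then the map sending a character $g$ to $t(g)$ is an isomorphism of pointed functors $H_\xi\iso\hat\BA^1_R$, and the canonical map $G_\xi\to\HHom(H_\xi,\BG_m)$ is an isomorphism.
\end{thm}

See \S\ref{ss:proof explicit}--\ref{ss:proof main} for the proofs. We denote the coordinate $g\mapsto t(g)$ by $z$.

\subsection{Results about $H_\Sigma$}

\subsubsection{The section $s$ and the homomorphism $\varphi$}
The character $u$ is a section $s:\Sigma\to H_\Sigma$. Since $F[u]=[u^p]$, the map $x\mapsto Fx$ is a homomorphism $G_\xi\to G_{F\xi}$. Composing characters with it gives $\varphi:F^*H_\Sigma\to H_\Sigma$.

Let $H_\Sigma(-\Delta_0)\to H_\Sigma$ be the \emph{rescaling} of $H_\Sigma$ along $\Delta_0$, as defined in \cite[\S 3.4]{D}. Locally, if $H_\Sigma$ has group law $\Phi(z_1,z_2)$ and $d=\xi_0$, then $H_\Sigma(-\Delta_0)$ has group law $d^{-1}\Phi(dz_1,dz_2)$ (one cancels $d$ formally in each term), and it maps to $H_\Sigma$ by $z\mapsto dz$.

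\begin{thm}[{\cite[Theorem 2.9.2]{D}}]\label{t:Frobenius}
(i) The zero locus of $s$ is $\Delta_0$.

(ii) $\varphi$ lifts to an isomorphism $F^*H_\Sigma\iso H_\Sigma(-\Delta_0)$.
\end{thm}

Our proof, in \S\ref{ss:proof Frobenius}, does not pass through the $q$-de Rham prism.

\subsubsection{The Lie algebra}
The vector $\xi=p\in W(\BZ_p)$ defines $\rho_{\dR}:\Spf\BZ_p\to\Sigma$. On $\rho_{\dR}^*G_\Sigma$ there is an additive function
\[
\ell:=p^{-1}\log(1+px_0)=\sum_{n\ge1}\frac{(-p)^{n-1}}{n}\,x_0^n .
\]
Let $\cO_\Sigma\{-1\}$ be the inverse of the Breuil--Kisin--Tate line bundle. Its pullback by $\rho_{\dR}$ has a canonical generator \cite[\S 4.9]{Prismatization}.

\begin{thm}[{\cite[Theorem 2.7.10]{D}}]\label{t:Lie}
Exactly one isomorphism from $\cO_\Sigma\{-1\}$ to $\Lie(H_\Sigma)=\HHom(G_\Sigma,\BG_a)$ takes this generator to $\ell$.
\end{thm}

This is proved in \S\ref{ss:proof Lie}.

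\subsection{The pullback of $H_\Sigma$ to the $q$-de Rham prism}
Let $Q:=\Spf\BZ_p[[q-1]]$, with the $(p,q-1)$-adic topology. Map it to $\Sigma$ using $\xi=1+[q]+\cdots+[q]^{p-1}$, and let $G_Q,H_Q$ be the pullbacks of $G_\Sigma,H_\Sigma$. The vector $\sigma:=[q]-1$ is a section of $G_Q$, because $1+\xi\sigma=[q^p]$. Evaluation of characters at $\sigma$ is a homomorphism $\sigma^*:H_Q\to\BG_m$.

\begin{thm}[{\cite[Theorem 2.10.4]{D}}]\label{t:Q}
One has $\sigma^*=1+(q-1)y$, where $y$ is a coordinate on $H_Q$. In this coordinate the group law is $y_1+y_2+(q-1)y_1y_2$.
\end{thm}

This is proved in \S\ref{ss:proof Q}.

\section{Generalities on Witt vectors and Cartier duals}\label{s:generalities}

\subsection{Congruences modulo a nilpotent ideal}

\begin{lem}\label{l:nilpotent}
Let $J\subset R$ be a nilpotent ideal and $M$ an $R$-module. An endomorphism of $M$ congruent to the identity modulo $J$ is invertible. A family in $M$ which is termwise congruent modulo $J$ to a basis is a basis.
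\end{lem}

\begin{proof}
If $N(M)\subset JM$ then $N$ is nilpotent, so $1-N$ has inverse $\sum_kN^k$. For the second claim, apply the first to the endomorphism taking the basis to the family.
\end{proof}

\subsection{Witt vectors}\label{ss:Witt}
The following facts are standard; see, e.g., \cite[Ch.~III]{De}.

\subsubsection{}
One has $V(w)\cdot x=V(w\cdot Fx)$. Over an $\BF_p$-algebra, $Fx=(x_0^p,x_1^p,\ldots)$.

If $p$ is nilpotent in $R$ and $w\in W(R)$ has $w_0\in R^\times$, then $w$ is invertible. Indeed, the ghost components $\gh_n(w)\equiv w_0^{p^n}\pmod p$ are units, and $(wy)_n$ is $\gh_n(w)y_n$ plus a polynomial in $y_0,\ldots,y_{n-1}$. So $wy=1$ can be solved recursively.

\subsubsection{The Artin--Hasse series}
The series $E(T):=\exp\bigl(\sum_{j\ge0}T^{p^j}/p^j\bigr)$ has coefficients in $\BZ_{(p)}$ and agrees with $\exp T$ in degrees $<p$. For a Witt vector $x$ over a $\BZ_{(p)}$-algebra put $E(x,T):=\prod_{i\ge0}E(x_iT^{p^i})$. Then
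\begin{equation}\label{e:AH}
E(x+y,T)=E(x,T)\,E(y,T).
\end{equation}
Indeed, this universal identity can be checked over $\BQ$, where
\[
\log E(x,T)=\sum_n\gh_n(x)\,T^{p^n}/p^n .
\]

\subsection{Cartier duality in terms of a basis}
Let $G=\Spec B$ be a commutative affine group scheme over $R$, with coproduct $\Delta$ and counit $\eps$. The next lemma just spells out the definition of Cartier duality.

\begin{lem}\label{l:duality}
Suppose that $B$ has a basis $b_0=1,b_1,b_2,\ldots$ with $\eps(b_n)=0$ for $n>0$ and
\begin{equation}\label{e:binomial}
\Delta b_n=\sum_{i+j=n}b_i\otimes b_j .
\end{equation}
Put $\chi(z):=\sum_nb_nz^n$ and $H:=\HHom(G,\BG_m)$. Then $c\mapsto\chi(c)$ is an isomorphism of pointed functors $\hat\BA^1_R\iso H$, and the canonical map $G\to\HHom(H,\BG_m)$ is an isomorphism.
\end{lem}

\begin{proof}
Let $R'$ be an $R$-algebra. A finite sum $g=\sum c_nb_n$ with $c_n\in R'$ is a character if and only if $\eps(g)=1$ and $\Delta g=g\otimes g$, that is, $c_0=1$ and $c_{i+j}=c_ic_j$. This means that $g=\chi(c_1)$ with $c_1$ nilpotent.

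Consequently, functions on $H_{R'}$ are power series over $R'$. Each of them has the form $g\mapsto\lambda(g)$ for a unique $R$-linear map $\lambda:B\to R'$, the power series being $\sum\lambda(b_n)z^n$. Such a function is a character of $H_{R'}$ if and only if $\lambda(1)=1$ and $\lambda(\chi(z_1)\chi(z_2))=\lambda(\chi(z_1))\,\lambda(\chi(z_2))$. The last equation says that $\lambda(b_ib_j)=\lambda(b_i)\lambda(b_j)$ for all $i,j$. So the condition is that $\lambda\in G(R')$.
\end{proof}

\section{Proofs of the statements from \S\ref{s:results}}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:explicit}}\label{ss:proof explicit}
Write $\xi=[d]+Vw$. Then $d=\xi_0$, and $w$ is invertible because $w_0=\xi_1$ is. The ideal $J:=(p,d)\subset R$ is nilpotent. In this subsection $\equiv$ means congruence modulo $J$.

\subsubsection{The basis $e_n$}\label{sss:basis}
Let $P:=R[x_0,x_1,\ldots]$, let $x\in W(P)$ be the universal vector, and let $u=1+dx_0\in P^\times$. The vector $[u]^{-1}(1+\xi x)$ has $0$-th component $1$, so there is a unique $f\in W(P)$ with
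\begin{equation}\label{e:f}
1+\xi x=[u]\cdot\bigl(1+V(wf)\bigr).
\end{equation}
By the definition of $G_\xi$ we have $B=P/(f_0,f_1,\ldots)$. Modulo $d$ we have $u=1$ and $\xi x=V(w\cdot Fx)$, so $f=Fx$ modulo $d$. Hence $f_i\equiv x_i^p$.

Let $k=(k_0,k_1,\ldots)$ run through the sequences of non-negative integers with finite support. Up to units, the products $e_n\prod_ix_i^{pk_i}$ are the monomials of $P$, each occurring once. By Lemma~\ref{l:nilpotent},
\begin{equation}\label{e:basis of P}
\text{the products }\ e_n\prod_if_i^{k_i}\ \text{ form an $R$-basis of }P.
\end{equation}
Those with $k\ne0$ span the ideal $(f_0,f_1,\ldots)$. So the $e_n$ form a basis of $B$, which proves (i).

\subsubsection{The operator $D$}
We have $B/JB=(R/J)[x_0,x_1,\ldots]/(x_0^p,x_1^p,\ldots)$. Over this ring
\[
E(x,T)=\prod_i\ \sum_{j<p}\frac{x_i^j\,T^{jp^i}}{j!}=\sum_ne_nT^n .
\]
Over $R/J$ the group operation of $G_\xi$ is Witt vector addition, because $\xi x=V(w\cdot Fx)=0$ on this group. So \eqref{e:AH} says that $\Delta e_n\equiv\sum_{i+j=n}e_i\otimes e_j$. Therefore the operator
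\[
D:=(\id\otimes t)\circ\Delta:B\to B
\]
satisfies $De_{n+1}\equiv e_n$ for all $n\ge0$. Also $D(1)=0$, since $t(1)=0$.

\subsubsection{The basis $b_n$}
Define a linear map $S:B\to B$ by $Se_n:=e_{n+1}$. We have $\eps S=0$, since the unit of $G_\xi$ is $x=0$. We also have $DS\equiv\id$, so by Lemma~\ref{l:nilpotent} we can put
\[
K:=S\,(DS)^{-1},\qquad b_n:=K^n(1).
\]
Since $K\equiv S$, we get $b_n\equiv e_n$. So the $b_n$ form a basis of $B$, again by Lemma~\ref{l:nilpotent}.

Linear forms on $B$ form an algebra under the convolution $\lambda\mu:=(\lambda\otimes\mu)\circ\Delta$, with unit $\eps$. By the definition of $D$ we have $\lambda t=\lambda\circ D$, so $t^m=\eps\circ D^m$. The relations $DK=\id$, $\eps K=0$ and $D(1)=0$ now give
\[
t^m(b_n)=\eps D^mK^n(1)=\begin{cases}1&\text{if }m=n,\\0&\text{if }m\ne n.\end{cases}
\]
In other words, $t^m$ is the coefficient of $b_m$. Hence the coefficient of $b_i\otimes b_j$ in $\Delta b_n$ is
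\[
(t^i\otimes t^j)(\Delta b_n)=t^{i+j}(b_n),
\]
which proves \eqref{e:binomial}. Thus Lemma~\ref{l:duality} applies. Since $t(\chi(c))=c$, it gives (ii). \qed

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:proof main}
The sheaf $H_\Sigma$ and the map $G_\Sigma\to\HHom(H_\Sigma,\BG_m)$ are defined globally, and both assertions are Zariski-local on a scheme mapping to $\Sigma$. By \S\ref{ss:Sigma}, such a map is Zariski-locally given by a primitive vector. So Theorem~\ref{t:explicit}(ii) applies. \qed

\begin{rem}
In the coordinate $z$, the group law of $H_\xi$ is
\[
\Phi(z_1,z_2)=t\bigl(\chi(z_1)\chi(z_2)\bigr)=\sum_{i,j}t(b_ib_j)\,z_1^iz_2^j .
\]
\end{rem}

\begin{rem}
We have also recovered \cite[Proposition 2.7.1]{D}, which says that the map $W_R\to(W^\times/\BG_m)_R$, $x\mapsto1+\xi x$, is faithfully flat. Indeed, identify $W_R$ with $(W^\times/\BG_m)_R$ by $y\mapsto1+V(wy)$. By \eqref{e:f} the map becomes $x\mapsto f$, and by \eqref{e:basis of P} it makes $P$ a free module over $R[y_0,y_1,\ldots]$ with basis $e_0,e_1,\ldots$
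\end{rem}

\subsection{Proof of Theorem~\ref{t:Frobenius}}\label{ss:proof Frobenius}

\subsubsection{The zero locus of $s$}
Statement (i) follows from the formula
\begin{equation}\label{e:z(s)}
z(s)=t(1+\xi_0x_0)=\xi_0 .
\end{equation}

\subsubsection{Passing to complete rings}
The construction of $e_n$, $t$, $b_n$ commutes with base change in $R$. Let $A$ be a ring and $\xi\in W(A)$, and suppose that $\xi_1\in A^\times$ and that $A$ is $(p,d)$-adically complete, where $d=\xi_0$. Taking the limit over the rings $A/(p,d)^k$, we get a coordinate $z$ on the pullback $H_\xi$ of $H_\Sigma$ to $\Spf A$. We use this in all that follows.

\subsubsection{The homomorphism $\varphi$}
We have $W_{\prim}=\Spf A$ with $A=C[[d]]$, where $C$ is the $p$-adic completion of $\BZ[\xi_1^{\pm1},\xi_2,\xi_3,\ldots]$. In our coordinates on $H_{F\xi}$ and $H_\xi$, the homomorphism $\varphi$ is a series in $zA[[z]]$. By \S\ref{sss:basis}, the equation of $G_\xi$ modulo $d$ is $Fx=0$, so $\varphi$ vanishes modulo $d$. Thus $\varphi=d\psi$ with $\psi\in zA[[z]]$. As $d$ is not a zero divisor, $\psi$ is a homomorphism from $H_{F\xi}$ to the rescaling of $H_\xi$.

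By \eqref{e:z(s)}, the canonical section of $H_{F\xi}$ has coordinate $(F\xi)_0=d^p+p\xi_1$. Its image under $\varphi$ is the character $u^p$. Therefore
\[
d\cdot\psi(d^p+p\xi_1)=t\bigl((1+dx_0)^p\bigr)\equiv pd\pmod{d^2}.
\]
Dividing by $d$ and reducing modulo $d$, we get $\psi(p\xi_1)=p$ in $C$. Dividing by $p$, we get $\psi'(0)\,\xi_1=1$ in $C/pC$. So $\psi'(0)\in A^\times$, and $\psi$ is an isomorphism.

The two pullbacks of $\psi$ to $W^\times\times W_{\prim}$ both lift $\varphi$. They agree, because $d$ is not a zero divisor in the coordinate ring of $W^\times\times W_{\prim}$, which is again a power series ring in $d$. So $\psi$ is an isomorphism over $\Sigma$. \qed

\subsection{Proof of Theorem~\ref{t:Lie}}\label{ss:proof Lie}
Like \cite[\S 2.9.6]{D}, we use two facts about $\Sigma$. First, $\cO_\Sigma\{-1\}$ is characterized up to isomorphism as the line bundle $L$ with $F^*L\simeq L(-\Delta_0)$ \cite[\S 4.9]{Prismatization}. Second, $H^0(\Sigma,\cO_\Sigma)=\BZ_p$ \cite[Corollary 4.7.2]{Prismatization}. So Theorem~\ref{t:Frobenius}(ii) shows that an isomorphism $\cO_\Sigma\{-1\}\iso\Lie(H_\Sigma)$ exists and is unique up to $\BZ_p^\times$.

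It remains to see that $\ell$ generates the module of additive functions on $\rho_{\dR}^*G_\Sigma$. By \eqref{e:binomial}, this module is $\BZ_p\,b_1$, so $\ell=t(\ell)\,b_1$. Modulo $p$, the function $x_0^n$ equals $n!\,e_n$ if $n<p$ and vanishes if $n\ge p$. Hence $t(x_0^n)\in p\BZ_p$ for $n\ge2$. The coefficients of the series $\ell$ lie in $\BZ_p$, so $t(\ell)\in1+p\BZ_p$. \qed

\subsection{Proof of Theorem~\ref{t:Q}}\label{ss:proof Q}
Here $A=\BZ_p[[q-1]]$, $d=1+q+\cdots+q^{p-1}$, and $\sigma^*=\sum_nb_n(\sigma)z^n$. Modulo $q-1$ the section $\sigma$ is the unit of $G_Q$, so $\sigma^*=1+(q-1)y$ for some $y\in zA[[z]]$. By \eqref{e:z(s)}, the value of $\sigma^*$ at $z=d$ is $u(\sigma)=1+d(q-1)$. As $A$ is a domain, $y(d)=d$, whence $y'(0)\equiv1\pmod d$. So $y$ is a coordinate. The formula for the group law expresses the multiplicativity of $1+(q-1)y$. \qed

\begin{thebibliography}{RKO}

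\bibitem[BL1]{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BL2]{BL2} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[De]{De} M.~Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. 302, Springer, 1972.

\bibitem[Dr1]{Prismatization} V.~Drinfeld, \emph{Prismatization}, Selecta Math. (N.S.) 30 (2024); arXiv:2005.04746.

\bibitem[Dr2]{D} V.~Drinfeld, \emph{A $1$-dimensional formal group over the prismatization of $\Spf\BZ_p$}, Pure Appl. Math. Q. 20 (2024); arXiv:2107.11466.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Elliptic cohomology II: Orientations}, preprint, 2018.

\bibitem[Ma]{M} D.~Manam, \emph{On the Drinfeld formal group}, arXiv:2403.02555.

\bibitem[RKO]{RKO} G.-C.~Rota, D.~Kahaner and A.~Odlyzko, \emph{On the foundations of combinatorial theory. VIII. Finite operator calculus}, J. Math. Anal. Appl. 42 (1973), 684--760.

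\end{thebibliography}

\end{document}
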